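# Bounded variable occurrence in the full calculus of relations and in finite-variable logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nakamura proved that the calculus of relations has only finitely many inequivalent terms with at most $k$ variable occurrences and at most $n$ dot-dagger alternations. He asked whether decidability survives without the alternation bound, and whether it extends to finite-variable first-order logic with equality. We answer both questions. Finiteness and decidability hold with no alternation bound, even when transitive closure and symmetric difference are added. In first-order logic with equality, equivalence is undecidable for three variables and a fixed number of predicate occurrences. For four variables it is undecidable when each sentence has a single predicate occurrence.

## 1. Introduction

Terms of Tarski's calculus of relations (CoR) denote binary relations on a non-empty set $W$. As in [12], they are built from variables and the constants $\bot$, $\top$, $I$ (identity) and $D=W^2\setminus I$. The operations are:

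- union, intersection and complement $X^-$;
- composition $X\cdot Y$ and relative sum $X\dagger Y=(X^-\cdot Y^-)^-$;
- the four projections, which send $X$ to $X$, to its converse $X^\smile$, to $(X\cap I)\cdot\top$ and to $\top\cdot(X\cap I)$.

Let $\mathrm{CoR}^+$ be the extension by transitive closure $X^+$ and symmetric difference $X\oplus Y$. Two terms are *equivalent* if they have the same value under every interpretation. The *size* of a term is the number of nodes in its syntax tree.

### Previous results

Equivalence of CoR terms is undecidable, even for terms in one variable [8, 11]. Nakamura [12] proved that, for all $n$ and $k$, the terms at level $\Sigma_n$ of the dot-dagger alternation hierarchy with at most $k$ *occurrences* of variables fall into finitely many equivalence classes. Their equational theory is therefore decidable. His proof rests on 21 equations found by computer and an induction on $n$. He left open the following.

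1. Is the $k$-occurrence fragment of the full calculus decidable?
2. Is the fragment of $m$-variable first-order logic with equality with $k$ atomic-predicate occurrences decidable?

He also suggested studying antidomain and dynamic logics. To my knowledge, both questions have remained open.

Three other results are related. Graham, Knuth and Motzkin [5] proved that complement and transitive closure generate at most ten relations from a given one. Lewis and Goldfarb [6] proved undecidability for formulas with five distinct atomic subformulas and unboundedly many variables. Uezato and Nakamura [14] recently proved an exponential gap in size between three-variable logic and CoR.

### New results

**Theorem 1.** There is an absolute constant $\kappa$ with the following property. Every $\mathrm{CoR}^+$ term $t$ with $k$ variable occurrences is equivalent to a term of size at most $\kappa(k+1)$ that has the same variable occurrences and uses only symbols occurring in $t$.

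**Corollary 2.** Fix a finite non-empty set of variables. The $\mathrm{CoR}^+$ terms with at most $k$ variable occurrences fall into $2^{\Theta(k)}$ equivalence classes. For each fixed $k$ their equational theory is decidable. On well-bracketed input it is complete for DLOGTIME-uniform $\mathrm{NC}^1$. The same statements hold for CoR.

This answers question 1, and it strengthens the main theorem of [12] by removing the alternation bound and enlarging the signature.

For question 2, let $\mathrm{FO}^m_k$ be the set of relational first-order formulas, built with $\neg,\wedge,\vee,\exists,\forall$, that use at most $m$ variables and have at most $k$ occurrences of relation symbols. Equalities are not counted, just as $I$ and $D$ are not counted in terms. Let $\mathrm{Eq}(m,k)$ be the equivalence problem for $\mathrm{FO}^m_k$ formulas with free variables among $x,y$.

**Theorem 3.**

- **(a)** $\mathrm{Eq}(4,1)$ is undecidable. This holds for sentences over one binary relation symbol, with one of the two sentences fixed. Satisfiability for $\mathrm{FO}^4_2$ is also undecidable.
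- **(b)** There is a $k_0$ such that satisfiability for $\mathrm{FO}^3_{k_0}$, and hence $\mathrm{Eq}(3,k_0)$, is undecidable.
- **(c)** $\mathrm{Eq}(3,1)$ is decidable.
- **(d)** Over a finite vocabulary, each $\mathrm{FO}^2_k$ is finite up to equivalence. Over one binary symbol, $\mathrm{FO}^3_1$ is already infinite up to equivalence.

Two-variable logic [10] and the pure theory of equality are decidable, so the status of $\mathrm{Eq}(m,k)$ is as follows.

| | $k=0$ | $k=1$ | $k\ge2$ |
|---|---|---|---|
| $m\le2$ | decidable | decidable | decidable |
| $m=3$ | decidable | **decidable** | **undecidable for $k\ge k_0$** |
| $m\ge4$ | decidable | **undecidable** | **undecidable** |

The finitely many cases $m=3$, $2\le k<k_0$ are not settled here.

The two occurrences needed for undecidable satisfiability in (a) are optimal. With one occurrence, monotonicity lets us replace the atom by true or false, which leaves a pure equality formula.

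By (d) and Theorem 1, the number of occurrences needed to translate $\mathrm{FO}^3_1$ formulas into $\mathrm{CoR}^+$ is unbounded, although three-variable logic and CoR have the same expressive power.

## 2. A uniform bound on orbits

In this section $|W|\ge3$, and $W$ may be infinite. *Bounded* means bounded by an absolute constant. Write $X(x)=\{y:(x,y)\in X\}$ for row $x$ of $X$, and put
$$\rho(X)=(X\cdot D)^-=\{(x,y):X(x)\subseteq\{y\}\}.$$
Thus $\rho$ turns empty rows into full rows, keeps singleton rows, and empties all other rows.

Call the five operations
$$X^-,\qquad X^\smile,\qquad X\cap D,\qquad X\oplus I,\qquad X^+$$
*light*. The *orbit* of $X$ is its closure under the light operations, $\rho$, and intersection with $I$.

**Proposition 4.** Orbits have bounded size.

### 2.1 Light operations

Write $X\approx Y$ if $X\cap D=Y\cap D$. Let $\delta(X)=\{x:(x,x)\in X\}$. Let $\mathrm{cyc}(X)$ be the set of $x$ such that $(x,y),(y,x)\in X^+$ for some $y\ne x$. If $X\approx Y$, then $X^+\approx Y^+$ and $\mathrm{cyc}(X)=\mathrm{cyc}(Y)$. Also,
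$$\delta(X^+)=\delta(X)\cup\mathrm{cyc}(X),\qquad \mathrm{cyc}(X^+)=\mathrm{cyc}(X).\tag{1}$$

Superscripts are applied from left to right. The next lemma is due to Graham, Knuth and Motzkin [5].

**Lemma 5.** If $T$ is transitive and $S=T^{-+}$, then $S^-$ is transitive.

*Proof.* Given $(x,y)\in S$ and any $z$, we need $(x,z)\in S$ or $(z,y)\in S$. Take a $T^-$-path $x,x_1,\dots,x_n=y$. Since $(x,x_1)\notin T$, either $(x,z)\in T^-$ or $(z,x_1)\in T^-$. In the second case $z,x_1,\dots,x_n$ is a $T^-$-path. ∎

**Lemma 6.** Let $Y$ be obtained from $X$ by light operations. Then some $Y_0\in\{Y,Y^\smile\}$ satisfies one of the following.

- **(a)** $Y_0\approx X$ or $Y_0\approx X^-$, and $\delta(Y)\in\{\emptyset,\ \delta(X),\ W\setminus\delta(X),\ W\}$.
- **(b)** $Y_0\approx X^+$ or $Y_0\approx X^{+-}$, and $\delta(Y)$ is a Boolean combination of $\delta(X)$ and $\mathrm{cyc}(X)$.
- **(c)** $Y_0\approx X^{-+}$ or $Y_0\approx X^{-+-}$.
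- **(d)** $Y_0\approx S$ or $Y_0\approx S^-$, where $S\in\{X^{+-+},X^{-+-+}\}$.

For a given $X$ there are at most $h=20\cdot2^{2^{11}}$ such relations $Y$.

*Proof.* Converse commutes with the other light operations, so we may assume it is not used. The relation $X$ satisfies (a). Complement, $\cap D$ and $\oplus I$ preserve each of (a)–(d). By (1) and Lemma 5, transitive closure takes (a) to (b) or (c), takes (b) to (b) or (d), takes (c) to (c) or (d), and preserves (d).

The same induction shows that $\delta(Y)$ is a Boolean combination of $\delta(X)$ and the sets $\mathrm{cyc}(V)$, where $V$ ranges over the ten listed relations. A relation is determined by its $\approx$-class and its diagonal, which gives the bound. ∎

Apart from $X,X^-,X^+,X^{-+}$, all ten listed relations are complements of transitive relations. So are their converses.

### 2.2 Thin relations

A relation $R$ is *thin* if each row is empty, a singleton, or $W$. It partitions $W$ into four *types*:

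- $Z$: the points with $R(x)=\emptyset$;
- $F$: the points with $R(x)=W$;
- $L$: the points with $R(x)=\{x\}$;
- $A$: the points with $R(x)=\{f(x)\}$ for some $f(x)\ne x$.

The types and the function $f:A\to W$ determine $R$. We identify $f$ with its graph. The data of $R'$ and $R_0$ carry the corresponding prime or subscript.

Call $f$ *shallow* if $f(f(x))=x$ whenever $f(f(x))$ is defined. Call a thin relation *simple* if $|\mathrm{ran} f|\le4$, or if $f$ is both injective and shallow.

**Lemma 7.** Simple relations have bounded orbits.

*Proof.* All our operations commute with permutations of $W$. Hence every relation in the orbit of $R$ is invariant under $\mathrm{Aut}(R)$. It suffices to bound the number of classes into which $\mathrm{Aut}(R)$ divides $W^2$.

Suppose $|\mathrm{ran} f|\le4$. Start from the partition of $W$ into $Z,F,L$ and the fibres of $f$, and make each point of $\mathrm{ran} f$ a block of its own. There are at most 11 blocks, and every permutation preserving each block is an automorphism. So there are at most $11^2+11$ classes of pairs.

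Suppose $f$ is injective and shallow. The connected components of its graph on $W$ are single points, single arcs and 2-cycles. Label points by their types. Isomorphic labelled components can be permuted freely by automorphisms of $R$. So the class of $(x,y)$ is determined by the isomorphism type of the labelled union of their components, with $x$ and $y$ marked. This union has at most four points. ∎

A *successor* of a relation $X$ is a relation $\rho(Y)$ or $Y\cap I$, where $Y$ is obtained from $X$ by light operations. Every relation has at most $2h$ successors, and all are thin.

**Lemma 8.** Let $R$ be thin, and let $R'$ be a successor of $R$ that is not simple. Then one of the following holds.

- **(i)** $f'=f$ and $L'\subseteq L$. The type of a point in $R'$ depends only on its type in $R$.
- **(ii)** $f'\subseteq f$ and $f'$ is shallow. The type of $x$ in $R'$ depends only on its type in $R$ and, if $x\in A$, on the type of $f(x)$ in $R$ and on whether $f(f(x))=x$.
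- **(iii)** For some $Q\in\{\emptyset,L\}$,
$$f'=\{(y,x):y\notin Q,\ f^{-1}(y)=\{x\}\},\quad L'=Q\setminus\mathrm{ran} f,\quad F'=W\setminus(Q\cup\mathrm{ran} f).$$
In particular, $f'$ is injective.

*Proof.* Every relation $Y\cap I$ is simple, so $R'=\rho(Y)$ with $Y$ as in Lemma 6 for $X=R$. Put
$$\sigma(Y)=\{y:\text{some row of }Y\cap D\text{ equals }\{y\}\}.$$
This set depends only on the $\approx$-class of $Y$, and it contains $\mathrm{ran} f'$. Hence $|\sigma(Y)|\ge5$, and in particular $|W|\ge5$. This excludes three possibilities.

*Exclusion 1: $Y\approx T^-$ with $T$ transitive.* We may assume that $T$ is reflexive. Suppose $T(x)=W\setminus\{y\}$ and $T(x')=W\setminus\{y'\}$. If $x'\ne y$, then $x'\in T(x)$, so $T(x')\subseteq T(x)$ and $y'=y$. Thus only row $y$ can contribute an element other than $y$ to $\sigma(Y)$. So $|\sigma(Y)|\le2$.

*Exclusion 2: $Y\approx V$ or $Y\approx V^\smile$, where $V\in\{R^-,R^{-+}\}$.* Put $U=W\setminus F$. The rows of $V$ outside $U$ are empty, and each row in $U$ misses at most one point. Hence $\sigma(V)=\emptyset$.

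Also $\sigma(V^\smile)\subseteq U$, so we may assume $|U|\ge5$. If column $y$ of $V\cap D$ is a singleton, then all but at most two of the rows of $V$ in $U$ miss $y$. If this held for two columns, some row in $U$ would miss two points. So $|\sigma(V^\smile)|\le1$.

*Exclusion 3: $Y\approx R^\smile$ or $Y\approx R^{+\smile}$, and $F\neq\emptyset$.* Take $p\in F$. Every row of $Y\cap D$ other than row $p$ contains $p$. So $|\sigma(Y)|\le2$.

Put $Q=\delta(Y)$, and note that $\delta(R)=F\cup L$. By Lemma 6 and the remark after it, four cases remain.

*Case 1: $Y\approx R$ and $Q\in\{\emptyset,F\cup L,Z\cup A,W\}$.* The last two choices of $Q$ give $f'=\emptyset$, so $R'$ would be simple. For the first two, rows of type $A$ are unchanged and types $Z$ and $F$ are exchanged. Type $L$ becomes $F$ for the first choice and stays $L$ for the second. So (i) holds.

*Case 2: $Y\approx R^+$ and $Q$ is a Boolean combination of $F\cup L$ and $\mathrm{cyc}(R)$.* Row $x$ of $Y\cap D$

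- is empty if $x\in Z\cup L$;
- equals $\{f(x)\}$ if $x\in A$ and either $f(x)\in Z\cup L$ or $f(f(x))=x$;
- has at least two elements otherwise.

In the third situation $x\in Z'$. In the first two, $x\in\mathrm{cyc}(R)$ exactly when $x\in A$ and $f(f(x))=x$. The data listed in (ii) then determine whether $x\in Q$, and hence the type of $x$ in $R'$.

The list also shows that $f'\subseteq f$, and that $f(f(x))=x$ whenever $x\in A'$ and $f(x)\in A$. So $f'$ is shallow, and (ii) holds.

*Case 3: $Y\approx R^\smile$, $F=\emptyset$ and $Q\in\{\emptyset,L,W\setminus L,W\}$.* Row $y$ of $Y\cap D$ is $f^{-1}(y)$. This gives the formulas in (iii), and $f'$ is injective because $f$ is a function. For the last two choices of $Q$, the sets $\mathrm{dom} f'\subseteq L$ and $\mathrm{ran} f'\subseteq A$ are disjoint. Then $f'$ is shallow and $R'$ would be simple. So (iii) holds.

*Case 4: $Y\approx R^{+\smile}$ and $F=\emptyset$.* Row $y$ of $Y\cap D$ consists of the points other than $y$ from which $y$ can be reached along $f$. If it is non-empty, it meets $f^{-1}(y)$. Hence $f'\subseteq f^{-1}$, and $f'$ is injective.

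Suppose $f'(y)=x$ and $f'(x)=z$. Then $f(z)=x$, $f(x)=y$ and $z\ne x$. Since $x$ is the only point other than $y$ that reaches $y$, we get $z=y$. Thus $f'$ is shallow and $R'$ is simple, so this case does not occur. ∎

### 2.3 Proof of Proposition 4

We use the following observation four times. Suppose that $\mathcal F$ is a set of at most $m$ relations, and that every successor of a member of $\mathcal F$ either lies in $\mathcal F$ or has an orbit of size at most $n$. Then each member of $\mathcal F$ has an orbit of size at most $mh+2mhn$. Indeed, the closure of $\mathcal F$ under light operations, together with the orbits of the successors outside $\mathcal F$, is closed under all seven operations.

By Lemma 7, only the successors described in Lemma 8 need to be examined in Steps 1–3.

**Step 1: $R_0$ is thin and $f_0$ is shallow.** Colour $x$ by its type and, if $x\in A_0$, also by the type of $f_0(x)$. There are seven colours. By shallowness, the colour of $x\in A_0$ determines the colour of $f_0(x)$.

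Let $\mathcal F$ consist of the thin $R$ such that $f\subseteq f_0$ and the type is constant on each colour class. Then $R_0\in\mathcal F$ and $|\mathcal F|\le4^7$.

For $R\in\mathcal F$ and $x\in A$, we have $f(f(x))=x$ exactly when $f(x)\in A$. So the colour of $x$ determines all the data in (i) and (ii), and successors of these kinds lie in $\mathcal F$. In (iii), $f'$ is injective and contained in $f^{-1}$. It is therefore shallow, and $R'$ is simple. Hence $R_0$ has a bounded orbit.

**Step 2: $R_0$ is thin, $f_0$ is injective, and $L_0\cap\mathrm{ran} f_0=\emptyset$.** Colour $x$ by its type and by whether $x\in\mathrm{ran} f_0$. Let $\mathcal F$ consist of the thin $R$ such that $f\in\{f_0,f_0^{-1}\}$, $L\subseteq L_0$, and the type is constant on each colour class. Then $R_0\in\mathcal F$ and $|\mathcal F|\le2\cdot4^8$.

Successors of kind (i) lie in $\mathcal F$, and those of kind (ii) are covered by Step 1. In (iii), the set $Q\subseteq L_0$ is disjoint from $\mathrm{ran} f\in\{\mathrm{ran} f_0,A_0\}$. Hence $f'=f^{-1}$, $A'=\mathrm{ran} f$, $L'=Q$, and all other points lie in $F'$. These sets are unions of colour classes, so $R'\in\mathcal F$. Hence $R_0$ has a bounded orbit.

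**Step 3: $R_0$ is any thin relation.** Let $\mathcal F$ consist of the thin $R$ such that $f=f_0$ and the type of a point depends only on its type in $R_0$. Then $R_0\in\mathcal F$ and $|\mathcal F|\le4^4$.

Successors of kind (i) lie in $\mathcal F$, and those of kind (ii) are covered by Step 1. In (iii), $f'$ is injective and $L'\subseteq L$ is disjoint from $\mathrm{ran} f'\subseteq A$, so Step 2 applies. Hence $R_0$ has a bounded orbit.

**Step 4: $X$ is arbitrary.** Take $\mathcal F=\{X\}$. All successors are thin, so Step 3 applies to them. ∎

## 3. From orbits to terms

A *context* is a term with exactly one occurrence of a hole and no variables. It defines a unary operation on the relations over every $W$.

**Lemma 9.** Up to equivalence there are finitely many variable-free $\mathrm{CoR}^+$ terms and finitely many $\mathrm{CoR}^+$ contexts.

*Proof.* On sets of size one or two there are finitely many relations and finitely many operations on them. So it suffices to consider equivalence over $|W|\ge3$.

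Over such sets, $\{\bot,\top,I,D\}$ is closed under all operations, with tables independent of $W$. In particular $D\cdot D=D^+=\top$; compare [12, §4.1]. This handles variable-free terms.

A context is therefore a composition of unary operations and of binary operations with one of the four constants as an argument. Each of these is a word in the seven operations of Section 2. For $\cap$, $\oplus$ and composition, the non-trivial cases are
$$X\cap\bot=X\cdot\bot=(X\cap I)\cap D,\qquad X\oplus\top=X^-,\qquad X\oplus D=(X\oplus I)^-,$$
$$X\cdot D=\rho(X)^-,\qquad X\cdot\top=(X\cdot D)\cdot D,\qquad c\cdot X=(X^\smile\cdot c)^\smile,$$
where $c$ is a constant. Union and $\dagger$ follow by De Morgan's laws, and projections by their definition.

Let $N$ be the bound in Proposition 4. Every orbit carries an action of the free monoid on seven letters. There are only finitely many such actions on the sets $\{1,\dots,n\}$ with $n\le N$. Identify two words if they induce the same map in each of these actions. This leaves finitely many classes of words. Every orbit is isomorphic to one of these actions, so identified words agree on every relation. ∎

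**Proof of Theorem 1.** For $k=0$, use Lemma 9. For $k\ge1$, we decompose $t$ as in [12, §2.1]. The paths from the root to the variable occurrences form a tree with $k$ leaves and $k-1$ branching nodes. Hence $t$ is assembled from $k$ variables, $k-1$ binary symbols and $2k-1$ contexts, some possibly trivial.

Replace each context by a shortest equivalent one that uses only symbols of $t$. There are finitely many classes of contexts and finitely many subsignatures, so the replacements have bounded size. ∎

**Proof of Corollary 2.** Theorem 1 gives the upper bound $2^{O(k)}$. For the lower bound, consider the $2^k$ products of $k$ factors from $\{a,a^\smile\}$. Each describes an orientation of a path of length $k$, and it is the only such product that relates the first vertex of that path to the last. So they are pairwise inequivalent.

By [12, §2.1], a subterm-closed set of terms with finitely many classes has its equational theory in DLOGTIME-uniform $\mathrm{NC}^1$: one evaluates terms using fixed finite operation tables. Hardness under DLOGTIME reductions holds already for $k=0$, by the Boolean formula value problem [2]. ∎

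The decision procedures cannot be uniform in $k$, since the whole calculus is undecidable.

**Other languages.** Finiteness passes to every language that translates into $\mathrm{CoR}^+$ without duplicating atoms. This covers the following.

- Antidomain $(X\cdot\top)^-\cap I$, the residuals, and Kleene star $X^+\cup I$.
- Propositional dynamic logic, even with converse, intersection and complement of programs. Represent a set $P$ by $P\times W$. Then $\langle\alpha\rangle\varphi$ becomes $\alpha\cdot\varphi$, and the test $\varphi?$ becomes $\varphi\cap I$.
- Two-variable logic. Treat each relational atom as a term variable. Translate $x=y$ to $I$, $\exists y\,\varphi$ to $\varphi\cdot\top$, and $\exists x\,\varphi$ to $\top\cdot\varphi$.

The last item proves the first half of Theorem 3(d).

## 4. Four variables and one occurrence

We prove Theorem 3(a). A quantifier guarded by equalities lets one atom inspect several tuples; this is the classical abbreviation trick (see [3]). We use it to run a small register machine inside a ternary relation.

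### 4.1 A register machine

Use the variables $x,y,z,u$. Call a transformation $T\mapsto T'$ of ternary relations *read-once* if $T'(x,y,z)$ is defined by an $\mathrm{FO}^4_1$ formula whose relational atom is $T$ applied to three distinct variables. Read-once transformations are closed under composition: substitute one defining formula for the atom of the other, after permuting the four variables throughout it.

We regard $T$ as holding three irreflexive binary registers and one unary register:
$$A(x,y)=T(y,x,x),\quad B(x,y)=T(x,y,x),\quad C(x,y)=T(x,x,y)\quad(x\ne y),$$
$$P(x)=T(x,x,x).$$
The remaining entries, at triples of distinct points, are scratch cells, written $S(x,y,z)$. Put $X\circ Y=(X\cdot Y)\cap D$.

**Lemma 10.** Let $X,X'$ be distinct binary registers, and let $Y$ be $X'$ or its converse. Each of the following instructions is performed by a read-once transformation that leaves the other registers unchanged:
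$$X:=Y,\qquad X:=X\cap Y,\qquad X:=Y\circ X,\qquad X:=D,$$
$$P:=\emptyset,\qquad P:=W,\qquad P:=P\cup\mathrm{ran}\, C,$$
$$C:=C\cap(P\times W),\qquad C:=C\cap(W\times P).$$

*Proof.* Permuting the coordinates of $T$ is read-once. It permutes $A,B,C$ arbitrarily and fixes $P$. So the binary registers play symmetric roles.

A *line* is a set of cells with two coordinates fixed. For a quantifier-free equality formula $\alpha(x,y,z,u)$, both
$$\exists u\,(\alpha\wedge T(x,y,u))\qquad\text{and}\qquad\forall u\,(\neg\alpha\vee T(x,y,u))$$
are read-once. They replace each cell by the disjunction, respectively conjunction, of cells on its line selected by equality conditions. Selecting only $u=z$ leaves the cell unchanged. Selecting nothing sets it to false, respectively true. The same is possible in the other two directions. We use the following lines, where different letters denote different points.

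| Line | Cells on it |
|---|---|
| $(x,y,*)$ | $B(x,y)$, $A(y,x)$, and $S(x,y,z)$ for all $z$ |
| $(x,*,z)$ | $C(x,z)$, $A(z,x)$, and $S(x,y,z)$ for all $y$ |
| $(*,y,z)$ | $C(y,z)$, $B(z,y)$, and $S(x,y,z)$ for all $x$ |
| $(x,x,*)$ | $P(x)$, and $C(x,z)$ for all $z$ |

The first row gives $B:=D$, $B:=A^\smile$, $B:=B\cap A^\smile$ and $(A,B):=(B^\smile,A^\smile)$. Following the last instruction by an exchange of $A$ and $B$ gives $(A,B):=(A^\smile,B^\smile)$. Thus we can *flip* any two binary registers, that is, replace both by their converses.

The second, third and first rows, in that order, give
$$S(x,y,z):=A(z,x);\qquad S(x,y,z):=S(x,y,z)\wedge B(z,y);\qquad B(x,y):=\bigvee_{z\ne x,y}S(x,y,z).$$
Since $A$ and $B$ are irreflexive, this performs $B:=A^\smile\circ B$. Flipping $A,C$ before and after an assignment to $B$ replaces $A^\smile$ by $A$ in it. By symmetry, we have all four instructions on $X$.

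The fourth row gives $P:=\emptyset$, $P:=W$, $P:=P\cup\mathrm{dom}\, C$ and $C:=C\cap(P\times W)$. Flipping $B,C$ before and after the last two gives the remaining instructions. ∎

We use two derived instructions, both of which overwrite $C$.

- $P:=P\cap\mathrm{ran}\, C$. Run $C:=C\cap(W\times P)$, then $P:=\emptyset$, then $P:=P\cup\mathrm{ran}\, C$.
- *Broadcast*, which replaces a non-empty $P$ by $W$ and keeps an empty $P$. Run $C:=D$, then $C:=C\cap(P\times W)$, then $P:=P\cup\mathrm{ran}\, C$.

Let $R$ be a binary relation symbol. Start with $T(x,y,z)$ defined as $R(y,x)$, so that $A$ holds $E=R\cap D$. Run any finite program, and finish with $\forall x\forall y\forall z\,(x\ne y\vee x\ne z\vee T(x,y,z))$. This effectively produces an $\mathrm{FO}^4_1$ sentence over $R$ saying that the final value of $P$ is $W$.

### 4.2 A group

We use two classical theorems; see [7, Chapter IV]. By the Novikov–Boone theorem, some finitely presented group $\Gamma$ has an undecidable word problem. By the Higman–Neumann–Neumann theorem [7, Theorem IV.3.1], every finitely presented group embeds in a finitely presented group generated by two elements of infinite order.

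Apply the second theorem to the direct product of $\Gamma$ and a free group of rank two. We obtain a finitely presented group $G=\langle a,b\rangle$ with $a,b$ of infinite order. It is not a solvable group, and its word problem is undecidable.

**Lemma 11.** The elements $a$, $b$, $c=ab$ are distinct and different from $1$. The only true equation $ss'=s''$ with $s,s',s''\in\{a,b,c\}$ is $ab=c$.

*Proof.* Any two of these elements generate $G$, which is not cyclic. So none is trivial or a power of another. This excludes equations with a repeated letter.

Five other equations remain. If $ba=c$, then $G$ is abelian. If $ac=b$ or $cb=a$, then $a^2=1$ or $b^2=1$. If $ca=b$ or $bc=a$, then $b^{-1}ab=a^{-1}$ or $a^{-1}ba=b^{-1}$. In that case $G$ has a cyclic normal subgroup with cyclic quotient, so it is solvable. All these are impossible. ∎

Words are over $\{a,a^{-1},b,b^{-1}\}$. Call a word *trivial* if it equals $1$ in $G$. Let $K$ be the set of words that have a non-empty trivial prefix, possibly the whole word.

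The set $K$ is undecidable, since a decision procedure for it would solve the word problem. A non-empty word outside $K$ is non-trivial. For a word in $K$, its shortest prefix in $K$ is trivial; delete that prefix and repeat.

Fix a finite set $\mathcal R$ of defining relators for $G$ on $a,b$ such that:

- $\mathcal R$ contains the four words $ss^{-1}$;
- each member is non-empty and has no non-empty proper trivial prefix.

To obtain it, start from any finite set of non-empty defining relators, add the words $ss^{-1}$, and repeatedly split relators at trivial prefixes. Since $\mathcal R$ is fixed, this step need not be effective. Each member of $\mathcal R$ has length at least two.

### 4.3 The reduction

Given $(W,R)$ and $E=R\cap D$, put
$$[a]=E\cap(E\cdot E^\smile),\qquad[b]=E\cap(E^\smile\cdot E),\qquad[s^{-1}]=[s]^\smile.$$
Our programs begin with
$$B:=A^\smile;\quad B:=A\circ B;\quad B:=B\cap A;$$
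$$C:=A;\quad C:=A^\smile\circ C;\quad C:=C\cap A;\quad A:=B;\quad B:=C.$$
Now $A=[a]$ and $B=[b]$. These two registers keep their values for the rest of the program.

For $v=s_1\cdots s_n$ with $n\ge2$, let $\Lambda_v$ be the set of $x$ for which there are $x=x_0,x_1,\dots,x_n=x$ with $(x_{i-1},x_i)\in[s_i]$ for all $i$ and $x_1,\dots,x_{n-1}\ne x$. The instructions
$$C:=[s_n];\qquad C:=[s_i]\circ C\quad(i=n-1,\dots,2);\qquad C:=C\cap[s_1]^\smile$$
leave in $C$ exactly the pairs $(x_1,x)$ arising from such walks. So $\mathrm{ran}\, C=\Lambda_v$. Likewise, after $C:=[s]$ and $C:=[s]^\smile\circ C$, the register $C$ is non-empty exactly when $[s]$ is not a partial function.

We can therefore construct $\mathrm{FO}^4_1$ sentences with the following meanings.

- $\psi$: $\Lambda_r=W$ for every $r\in\mathcal R$.
- $\varphi_w$: $\psi$ holds, and either some $[s]$ is not a partial function, or $\Lambda_v\ne\emptyset$ for some prefix $v$ of $w$ of length at least two.

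For $\psi$, set $P:=W$ and intersect $P$ with each $\Lambda_r$. For $\varphi_w$, set $P:=\emptyset$, add the four sets $\mathrm{ran}([s]^\smile\circ[s])$ and all the sets $\Lambda_v$, broadcast, and then intersect with each $\Lambda_r$.

**Claim.** $\varphi_w$ is equivalent to $\psi$ if and only if $w\in K$.

*Proof.* Clearly $\varphi_w$ implies $\psi$. Suppose $w\in K$, and take a model of $\psi$. We may assume that all four relations $[s]$ are partial functions. They are total because $ss^{-1}\in\mathcal R$, so $[a]$ and $[b]$ are permutations. Every relator fixes every point, so they define a right action of $G$ on $W$.

Take any $x\in W$. Some non-empty prefix of $w$ fixes $x$; let $v$ be the shortest. Its length is at least two because each $[s]$ is irreflexive. Then $x\in\Lambda_v$, so $\varphi_w$ holds.

Now suppose $w\notin K$. Take $W=G$ and $R=\{(g,gs):g\in G,\ s\in\{a,b,c\}\}$. This relation is irreflexive. An edge $(g,gs)$ lies in $R\cdot R^\smile$ exactly when $ss'=s''$ for some $s',s''\in\{a,b,c\}$. It lies in $R^\smile\cdot R$ exactly when $s's=s''$ for some such $s',s''$. By Lemma 11, $[a]$ and $[b]$ are right multiplication by $a$ and $b$.

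By the choice of $\mathcal R$, the sentence $\psi$ holds. Every $[s]$ is a function, and no non-empty prefix of $w$ fixes a point. So $\varphi_w$ fails. ∎

Thus $\mathrm{Eq}(4,1)$ is undecidable, with $\psi$ fixed. The $\mathrm{FO}^4_2$ sentence $\psi\wedge\neg\varphi_w$ is satisfiable exactly when $w\notin K$. This proves Theorem 3(a).

## 5. Three variables

### 5.1 Long walks with one occurrence

**Lemma 12.** For each $n\geq 0$ there is an $\mathrm{FO}^3_1$ formula $p_n(x)$ saying that a walk of length $n$ in $R\cap D$ starts at $x$.

*Proof.* Put $V_0(x,y):=R(x,y)$ and
$$U_n(x,y):=\exists z\,\Big(\big((x=y\wedge z\ne x)\vee(x\ne y\wedge z=y)\big)\wedge V_n(x,z)\Big),$$
$$V_{n+1}(x,y):=\forall z\,\big((z\ne x\wedge z\ne y)\vee U_n(z,y)\big).$$
Substitution is done by permuting $x,y,z$, so all these formulas lie in $\mathrm{FO}^3_1$.

We claim that, for $x\ne y$, $V_n(x,y)$ says that $R(x,y)$ holds and a walk of length $n$ starts at $y$. This is clear for $n=0$. If it holds for $n$, then $U_n$ agrees with $V_n$ off the diagonal, and $U_n(y,y)$ says that a walk of length $n+1$ starts at $y$. Since $V_{n+1}(x,y)$ is equivalent to $U_n(x,y)\wedge U_n(y,y)$, the claim holds for $n+1$.

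Take $p_0(x):=(x=x)$ and $p_{n+1}(x):=\exists y\,(y\ne x\wedge V_n(x,y))$. ∎

Finite directed paths distinguish the formulas $p_n$. This completes Theorem 3(d).

### 5.2 Proof of Theorem 3(b)

Fix a two-counter machine $M$ for which it is undecidable, given $n$, whether $M$ halts from the configuration $(q_0,n,0)$ [9]. We use the standard Aanderaa–Börger description of reachable configurations (see [1]), with Lemma 12 supplying the input.

Read $R(x,y)$ as "$y$ is the predecessor of $x$", and abbreviate $\neg\exists y\,R(x,y)$ by $Z(x)$. Take a binary symbol $Q_q$ for each state $q$. Let $\Theta$ be the conjunction of the universal closures of the following formulas.

- $\neg R(x,x)$, $\ \exists x\,Z(x)$, $\ \exists x\,R(x,y)$, and $R(x,y)\wedge R(x,z)\to y=z$.
- If $q$ increments the first counter and goes to $q'$:
$$Q_q(x,y)\wedge R(z,x)\to Q_{q'}(z,y).$$
- If $q$ goes to $q'$ when the first counter is zero, and otherwise decrements it and goes to $q''$:
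$$Q_q(x,y)\wedge Z(x)\to Q_{q'}(x,y),\qquad Q_q(x,y)\wedge R(x,z)\to Q_{q''}(z,y).$$
- The symmetric formulas for the second counter.
- $\neg Q_q(x,y)$ for the halting state $q$.

Put
$$\Theta_n=\Theta\wedge\forall x\forall y\,\big(p_n(x)\wedge\neg p_{n+1}(x)\wedge Z(y)\to Q_{q_0}(x,y)\big).$$
All $\Theta_n$ lie in $\mathrm{FO}^3_{k_0}$, where $k_0$ is four more than the number of occurrences in $\Theta$.

If $M$ does not halt on $n$, take $W=\mathbb N$ and $R=\{(i+1,i):i\in\mathbb N\}$, and let the $Q_q$ describe the reachable configurations. This is a model of $\Theta_n$.

Conversely, in a model of $\Theta_n$ choose $e_0$ with $Z(e_0)$, and then $e_{i+1}$ with $R(e_{i+1},e_i)$. Since $R$ is irreflexive and functional, the longest walk from $e_n$ has length $n$. Hence $Q_{q_0}(e_n,e_0)$ holds. By induction, $Q_q(e_i,e_j)$ holds for every reachable configuration $(q,i,j)$. So $M$ does not halt on $n$. ∎

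### 5.3 Proof of Theorem 3(c)

It suffices to decide satisfiability of $\varphi_1\wedge\varphi_2$ for $\varphi_1,\varphi_2\in\mathrm{FO}^3_1$ with free variables among $x,y$. We reduce to two-variable logic with counting quantifiers, $\mathrm C^2$, whose satisfiability problem is decidable [4, 13]. Symbols of higher arity cause no difficulty in $\mathrm C^2$: replace them by unary and binary symbols, one for each pattern of equal arguments.

Structures with at most five points can be checked directly. So assume $|W|\ge6$, which is a $\mathrm C^2$ condition. Every pure equality formula in $x,y,z$ is then equivalent to a quantifier-free one.

**Removing the third variable.** We use the equivalence
$$\exists z\,\chi\iff\chi[z:=x]\vee\chi[z:=y]\vee\big(x=y\wedge\exists z{\ne}x\ \chi[y:=x]\big)\vee\big(x\ne y\wedge\exists z{\notin}\{x,y\}\ \chi\big)\tag{2}$$
and the corresponding case split for $\forall z$.

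Call $\chi$ *paired* if it is a Boolean combination of equalities and of $\mathrm C^2$ formulas that all use the same pair of variables. We claim that $\exists z\,\chi$ is then equivalent to a $\mathrm C^2$ formula.

The first three disjuncts of (2) need only two variables. In the fourth, the equalities have known truth values, so $\chi$ reduces to a $\mathrm C^2$ formula $\theta$ in one pair of variables. If that pair is $x,y$, drop the quantifier. If it is $x,z$, put $\theta'(x,z)=(z\ne x\wedge\theta)$ and use
$$\exists z\,(z\ne y\wedge\theta'(x,z))\iff\exists^{\ge2}y\,\theta'(x,y)\vee\big(\neg\theta'(x,y)\wedge\exists y\,\theta'(x,y)\big).$$
The pair $y,z$ is symmetric. This proves the claim, and induction gives:

$(*)$ A formula built from one paired formula by quantifiers, negations, and conjunctions or disjunctions with pure equality formulas is effectively equivalent to a paired formula. If it has at most two free variables, it is effectively equivalent to a $\mathrm C^2$ formula.

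In particular, $\varphi_i$ translates into $\mathrm C^2$ unless its atom contains all three variables.

**Atoms with three variables.** Put $\varphi_i$ in negation normal form, and suppose its relational literal $\ell_i$ contains all three variables. Since $z$ is not free in $\varphi_i$, the literal lies under a quantifier. Consider the innermost such quantifier $\mathsf Q_i$, and name the variables locally so that it binds $z$.

By (2) or its universal version, the subformula it governs is a positive Boolean combination of two-variable formulas in $x,y$ and of
$$\lambda_i(x,y):=\ x\ne y\ \wedge\ \mathsf Q_iz{\notin}\{x,y\}\ \ell_i(x,y,z).$$
Replace $\lambda_i$ by a fresh binary atom $U_i(x,y)$, require $U_i$ to be irreflexive, and add the axiom
$$\forall x\forall y\,(U_i(x,y)\to\lambda_i(x,y)).\tag{$3_i$}$$
Since $\lambda_i$ occurred positively, satisfiability is preserved.

By $(*)$, everything except the at most two axioms $(3_i)$ now translates into $\mathrm C^2$. The literals $\ell_i$ in these axioms concern only tuples with exactly three distinct entries. Such tuples do not affect $\mathrm C^2$ formulas, so we may choose their truth values freely.

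Suppose there is at most one axiom, or $\ell_2$ is not the negation of $\ell_1$ up to a permutation of variables. Then all the literals present can be made true on all triples of distinct points, and we drop the axioms. Otherwise there are two cases.

*Both quantifiers are existential.* By Löwenheim–Skolem, we may identify $W$ with $\mathbb Z$ or with $\mathbb Z/n\mathbb Z$ for some $n\ge6$. On triples of distinct points, make $\ell_1(x,y,z)$ true exactly when $x+y+z\in\{0,1,2\}$. With two coordinates fixed, three values of the third satisfy this condition and at least three violate it. Distinctness excludes only two values. So both axioms hold, and we can drop them.

*One quantifier, say $\mathsf Q_1$, is universal.* On triples of distinct points, the least interpretation of $\ell_1$ that satisfies $(3_1)$ is $\ell_1(x,y,z)\iff U_1(x,y)$. Axiom $(3_2)$ is antitone in $\ell_1$. So the axioms can be satisfied together exactly when $(3_2)$ holds for this interpretation. Under it, the only relational atom of $\lambda_2$ is binary, and $(*)$ translates $(3_2)$ into $\mathrm C^2$.

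In every case we have computed an equisatisfiable $\mathrm C^2$ formula. This completes the proof of Theorem 3. ∎

## References

1. E. Börger, E. Grädel, Y. Gurevich. *The Classical Decision Problem.* Springer, 1997.
2. S. R. Buss. The Boolean formula value problem is in ALOGTIME. *STOC*, 1987.
3. J. Ferrante, C. W. Rackoff. *The Computational Complexity of Logical Theories.* Lecture Notes in Mathematics 718, Springer, 1979.
4. E. Grädel, M. Otto, E. Rosen. Two-variable logic with counting is decidable. *LICS*, 1997.
5. R. L. Graham, D. E. Knuth, T. S. Motzkin. Complements and transitive closures. *Discrete Mathematics* 2, 1972.
6. H. R. Lewis, W. D. Goldfarb. The decision problem for formulas with a small number of atomic subformulas. *Journal of Symbolic Logic* 38, 1973.
7. R. C. Lyndon, P. E. Schupp. *Combinatorial Group Theory.* Springer, 1977.
8. R. D. Maddux. Undecidable semiassociative relation algebras. *Journal of Symbolic Logic* 59, 1994.
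9. M. L. Minsky. *Computation: Finite and Infinite Machines.* Prentice-Hall, 1967.
10. M. Mortimer. On languages with two variables. *Zeitschrift für mathematische Logik und Grundlagen der Mathematik* 21, 1975.
11. Y. Nakamura. The undecidability of FO3 and the calculus of relations with just one binary relation. *ICLA*, LNCS 11600, 2019. See also arXiv:2610.35770.
12. Y. Nakamura. On the finite variable-occurrence fragment of the calculus of relations with bounded dot-dagger alternation. *MFCS*, LIPIcs 272, article 69, 2023. arXiv:2307.05046.
13. L. Pacholski, W. Szwast, L. Tendera. Complexity of two-variable logic with counting. *LICS*, 1997.
14. Y. Uezato, Y. Nakamura. An exponential succinctness gap between three-variable logic and the calculus of relations. arXiv:2609.26778, 2026.
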